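\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Ha}{\mathfrak{H}_{\alpha}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Inverse spectral problem for weighted Hankel matrices]{The inverse spectral problem for non-negative weighted Hankel matrices with Bergman weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

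\subjclass[2020]{47B35; 47A10; 15B48; 15A29}
\keywords{weighted Hankel matrix, Bergman space, inverse spectral problem, spectral multiplicity, total positivity}

\begin{abstract}
We describe, up to unitary equivalence, all bounded non-negative operators on $\ell^{2}(\N_{0})$ with matrix entries $w_{m}w_{n}h_{m+n}$, where $w_{n}^{2}=(\alpha)_{n}/n!$ and $\alpha>0$. These are the non-negative Hankel operators on the standard weighted Bergman and Dirichlet-type spaces. A bounded non-negative operator is equivalent to one of them if and only if it is not invertible, its kernel is trivial or infinite-dimensional and, off the kernel, its singular spectrum is simple and its absolutely continuous spectrum has multiplicity at most two. For $\alpha=1$ this is the non-negative case of the Megretski--Peller--Treil theorem. We also show that the spectral measure of the first basis vector can be prescribed at will. The proofs rely on total positivity and on the mapping degree.
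\end{abstract}

\maketitle

\section{Introduction}

The Hilbert matrix is the best known Hankel operator with continuous spectrum. Its spectrum was found by Magnus~\cite{magnus} and its spectral representation by Rosenblum~\cite{rosenblum}. What the spectrum of an \emph{arbitrary} bounded self-adjoint Hankel operator can look like was settled by Megretski, Peller and Treil~\cite{mpt}. Later, G\'erard and Grellier~\cite{gg}, G\'erard and Pushnitski~\cite{gp}, and Pushnitski and Treil~\cite{pt} parametrized various classes of Hankel operators by spectral data. Non-negative Hankel operators turned out to behave much like Schr\"odinger operators on the line; this analogy is pursued in~\cite{pushnitski}.

Far less is known about \emph{weighted} Hankel matrices
\begin{equation}
 \mathcal{H}_{m,n}=w_{m}w_{n}h_{m+n},\quad m,n\in\N_{0}.
\label{eq:H}
\end{equation}
For standard weights there are criteria for boundedness and for membership in Schatten classes, see~\cite{jpr} and \cite[Chp.~6, \S8]{peller}. Fedele and Pushnitski~\cite{fp} identified the absolutely continuous spectrum of weighted integral Hankel operators whose kernels have power asymptotics. Particular matrices were diagonalized by the commutator method by Kalvoda and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{ks} and by \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{ss}, who point out the lack of a general theory. In particular, we are not aware of a weighted counterpart of the theorem of~\cite{mpt}.

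In this paper we prove such a counterpart for non-negative operators and the weights
\begin{equation}
 w_{n}=\sqrt{(\alpha)_{n}/n!},\quad\alpha>0,
\label{eq:w}
\end{equation}
where $(\alpha)_{n}$ is the Pochhammer symbol. The correspondence
\begin{equation}
 f\mapsto F(t)=\sum_{n=0}^{\infty}w_{n}f_{n}t^{n}
\label{eq:F}
\end{equation}
identifies $\ell^{2}(\N_{0})$ with the space of holomorphic functions in the unit disc whose reproducing kernel is $(1-t\bar{s})^{-\alpha}$. This is a weighted Bergman space for $\alpha>1$, the Hardy space for $\alpha=1$, and a Dirichlet-type space for $\alpha<1$. The matrices~\eqref{eq:H} represent the (small) Hankel operators on it.

The unweighted theory rests on Lyapunov-type identities with a right-hand side of rank one or two. They reflect the fact that the shift is an isometry with a one-dimensional cokernel. For $\alpha\neq1$, the defect operators of multiplication by $t$ have infinite rank, and we proceed differently. Using total positivity, we show that the resolvent of a non-negative weighted Hankel matrix is the sum of a kernel of rank one and a kernel which continues holomorphically across the positive half-axis. The first term has the structure of a Sturm--Liouville Green function. The inverse problem is then solved for operators of finite rank by a degree argument, and in general by a limit in which the multiplicity is kept under control.

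Several ingredients have predecessors. Approximation by finite rank operators with prescribed spectral data is used in~\cite{gp}. Degree arguments in inverse eigenvalue problems appear in the work of Friedland~\cite{friedland} and Landau~\cite{landau}. Our division of auxiliary zeros into left and right ones imitates the three spectra problem~\cite{gs}, and the simplicity of the singular spectrum is modelled on Kac's theorem, see~\cite{simon}.

The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} develops the tools; the splitting of the resolvent, Proposition~\ref{prop:split}, may be useful in other problems. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conseq} relates them to the commutator method and to integral operators.

\section{Main results}\label{sec:main}

Throughout, $\alpha>0$ is fixed, and $\Ha$ denotes the set of all bounded non-negative operators on $\ell^{2}(\N_{0})$ whose matrix in the standard basis $\{e_{n}\}$ has the form~\eqref{eq:H} with the weights~\eqref{eq:w}. For a self-adjoint operator $T$, let $T^{\perp}$ be its restriction to $(\Ker T)^{\perp}$.

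\begin{thm}\label{thm:main}
A bounded non-negative operator $T$ on a separable Hilbert space is unitarily equivalent to an operator from $\Ha$ if and only if the following conditions hold:
\begin{enumerate}[{\upshape i)}]
\item $T$ does not have a bounded inverse;
\item $\Ker T$ is trivial or infinite-dimensional;
\item the absolutely continuous spectrum of $T^{\perp}$ has multiplicity at most two, and the singular spectrum of $T^{\perp}$ is simple.
\end{enumerate}
\end{thm}

Sufficiency is deduced from a more precise statement. For $H\in\Ha$, let $\rho_{H}$ be the spectral measure of the vector $e_{0}$, and let $|E|$ be the Lebesgue measure of a set~$E$.

\begin{thm}\label{thm:inverse}
Let $\rho$ be a compactly supported probability measure on $[0,\infty)$. Let $E\subset(0,\infty)$ be a Borel set, possibly empty, such that $\rho\geq c_{0}1_{E}\,\dd\lambda$ for some $c_{0}>0$. Then there exists $H\in\Ha$ such that $\rho_{H}=\rho$ and $H^{\perp}$ is unitarily equivalent to the multiplication by $\lambda$ on
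\[
 L^{2}((0,\infty),\dd\rho)\oplus L^{2}(E,\dd\lambda).
\]
\end{thm}

The conditions in Theorem~\ref{thm:main} do not involve $\alpha$. This gives the first assertion below, and the second one is the compact case of the theorem.

\begin{cor}
Every bounded non-negative Hankel operator on a standard weighted Bergman space is unitarily equivalent to a Hankel operator on the Hardy space, and conversely. The sequences of non-zero eigenvalues of compact operators from $\Ha$, ordered and repeated according to multiplicity, are exactly the strictly decreasing positive sequences that are finite or tend to zero.
\end{cor}

\begin{rem}
The proof of Theorem~\ref{thm:inverse} gives no formula for $h_{n}$, and no uniqueness is claimed. Indefinite operators and other weights, such as the Fock weight $w_{n}^{2}=1/n!$, are not treated here.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

We put $\Omega:=\C\setminus(-\infty,0]$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

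\subsection{A convolution model}

For $x\in\R$, define $\kappa_{x}\in\ell^{2}(\N_{0})$ by $(\kappa_{x})_{n}:=w_{n}\tanh^{n}(x)/\cosh^{\alpha}(x)$. Then $\kappa_{0}=e_{0}$ and
\[
 K(x,y):=\langle\kappa_{x},\kappa_{y}\rangle=\cosh^{-\alpha}(x-y).
\]
The vectors $\kappa_{x}$ are linearly independent, and those with $x\in\Q$ form a total set. For a positive measure $\nu$ on $\R$, put
\[
 [\nu]:=\sup_{x\in\R}\nu([x,x+1])\quad\mbox{ and }\quad H_{\nu}:=\int_{\R}\langle\,\cdot\,,\kappa_{x}\rangle\kappa_{x}\,\dd\nu(x).
\]
The first part of the next lemma is a standard variant of Widom's criterion~\cite{widom}.

\begin{lem}\label{lem:model}
One has $\Ha=\{H_{\nu}\mid[\nu]<\infty\}$ and $c[\nu]\leq\|H_{\nu}\|\leq C[\nu]$. If $\sup_{k}[\nu_{k}]<\infty$ and $\nu_{k}\to\nu$ vaguely, then $H_{\nu_{k}}\to H_{\nu}$ strongly.
\end{lem}

\begin{proof}
Let $H\in\Ha$. By Hamburger's theorem, $h_{n}=\int t^{n}\dd\omega(t)$ for a positive measure $\omega$ on $\R$. Thus
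\begin{equation}
 \langle Hf,f\rangle=\int|F(t)|^{2}\,\dd\omega(t)
\label{eq:form}
\end{equation}
for finitely supported $f$, with $F$ as in~\eqref{eq:F}. Since $w_{n}^{2}h_{2n}\leq\|H\|$, we have $\supp\omega\subset[-1,1]$. Since $\sum w_{n}^{2}=\infty$, the functionals $f\mapsto F(\pm1)$ are unbounded, and so $\omega(\{\pm1\})=0$. Substitute $t=\tanh x$ and put $\dd\nu:=\cosh^{2\alpha}(x)\,\dd\omega$. The right-hand side of~\eqref{eq:form} becomes $\int|\langle f,\kappa_{x}\rangle|^{2}\dd\nu(x)$. By Fatou's lemma it is at most $\|H\|\|f\|^{2}$ for every $f\in\ell^{2}(\N_{0})$, and the choice $f=\kappa_{y}$ gives $c[\nu]\leq\|H\|$.

Conversely, if $[\nu]<\infty$, the Schur test shows that the kernel $K$ defines an operator on $L^{2}(\R,\dd\nu)$ of norm at most $C[\nu]$. Hence $\|H_{\nu}\|\leq C[\nu]$, and the matrix of $H_{\nu}$ is of the form~\eqref{eq:H}. Finally, $H_{\nu_{k}}\kappa_{y}=\int K(x,y)\kappa_{x}\,\dd\nu_{k}(x)$ converges in norm to $H_{\nu}\kappa_{y}$, because the integrand is norm continuous and decays exponentially.
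\end{proof}

\begin{lem}\label{lem:kernel}
Let $H\in\Ha$. Then $H$ has no bounded inverse, and $\Ker H$ is trivial or infinite-dimensional. If $\rho_{H}(\{0\})=0$ and $\int\lambda^{-1}\dd\rho_{H}(\lambda)=\infty$, then $\Ker H=\{0\}$.
\end{lem}

\begin{proof}
Formula~\eqref{eq:form} extends to all $f\in\ell^{2}(\N_{0})$. For $0<r<1$, the function $F(t)=(1-r^{2})^{\alpha/2}(1-\ii rt)^{-\alpha}$ corresponds to a unit vector, and it tends to zero uniformly on $(-1,1)$ as $r\to1$. So $H$ has no bounded inverse.

The kernel consists of the functions $F$ that vanish $\omega$-a.e. It is invariant under multiplication by $t$, which is a bounded operator without eigenvectors. Therefore it is trivial or infinite-dimensional.

We have $H\geq\omega(\{0\})\langle\,\cdot\,,e_{0}\rangle e_{0}$, so the divergence of $\int\lambda^{-1}\dd\rho_{H}$ forces $\omega(\{0\})=0$. If the kernel contains a function $F\neq0$, we divide $F$ by a suitable power of $t$. The quotient belongs to the space since $w_{n+1}/w_{n}$ is bounded. It is an element of the kernel that does not vanish at $0$, whence $\rho_{H}(\{0\})>0$.
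\end{proof}

\subsection{Total positivity}

A matrix or a kernel is \emph{totally positive} if all its minors are positive. For a real vector $v$, let $S^{-}(v)$ be the number of its sign changes after the zero entries are deleted. Let $S^{+}(v)$ be the largest number of sign changes obtainable by assigning signs to the zero entries. We need two classical facts, see~\cite{gk} or \cite[Chp.~3 and~5]{pinkus}.
\begin{enumerate}[(TP1)]
\item The eigenvalues of a totally positive square matrix are positive and simple.
\item If $A$ is a totally positive matrix and $v\neq0$, then $S^{+}(Av)\leq S^{-}(v)$.
\end{enumerate}

For $\beta>0$, the kernel $(u+q)^{-\beta}=\Gamma(\beta)^{-1}\int_{0}^{\infty}e^{-ur}e^{-qr}r^{\beta-1}\dd r$ is totally positive on $(0,\infty)^{2}$ by the Cauchy--Binet formula. Consequently,
\begin{equation}
 \det\left(\int_{u_{i-1}}^{u_{i}}\frac{\dd u}{(u+q_{j})^{\alpha+1}}\right)_{i,j=1}^{n}>0
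\label{eq:P}
\end{equation}
whenever $0\leq u_{0}<\dots<u_{n}\leq\infty$ and $0<q_{1}<\dots<q_{n}$. Put
\[
 a(x):=2^{\alpha/2}e^{\alpha x},\quad b(x):=a(-x),\quad L(x,y):=a(x)b(y)-K(x,y).
\]
The point of this definition is that both $K$ and $L$ are totally positive although their sum has rank one. Indeed,
\begin{equation}
 K(x,y)=\frac{a(x)a(y)}{(e^{2x}+e^{2y})^{\alpha}},\quad L(x,y)=\alpha\,a(x)a(y)\int_{0}^{e^{2x}}\frac{\dd u}{(u+e^{2y})^{\alpha+1}}.
\label{eq:KL}
\end{equation}
Subtracting consecutive rows and using~\eqref{eq:P}, we obtain slightly more. For $y_{1}<\dots<y_{n}$, the matrix with the rows
\begin{equation}
 \left(1,\frac{L(x,y_{1})}{a(x)},\dots,\frac{L(x,y_{n})}{a(x)}\right)\!,
\label{eq:rows}
\end{equation}
where $x$ runs increasingly through a finite subset of $(-\infty,+\infty]$, is totally positive. We also note the elementary bound
\begin{equation}
 0<L(x,y)\leq C\,e^{(\alpha+1)(x-y)-|x-y|}.
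\label{eq:Lbound}
\end{equation}

\subsection{Operators of finite rank}\label{sub:finite}

In this subsection, $\nu=\sum_{i=1}^{n}c_{i}\delta_{x_{i}}$ with $x_{1}<\dots<x_{n}$ and $c_{i}>0$, and $H=H_{\nu}$. For a kernel $P$, we write $P\nu$ for the operator $f\mapsto\int P(\cdot,y)f(y)\,\dd\nu(y)$ on functions on $\R$. Applied to a kernel, it acts in the first variable. Put
\[
 D_{K}(\lambda):=\det\big(\lambda\delta_{ij}-K(x_{i},x_{j})c_{j}\big),\quad D_{L}(\lambda):=\det\big(\lambda\delta_{ij}+L(x_{i},x_{j})c_{j}\big).
\]
By (TP1), the zeros of $D_{L}$ are negative, and $D_{K}$ has simple zeros $\lambda_{1}>\dots>\lambda_{n}>0$. The latter are the non-zero eigenvalues of $H$. If $\varphi_{j}$ are the corresponding real unit eigenvectors, then
\[
 \rho_{H}=p_{0}\delta_{0}+\sum_{j=1}^{n}p_{j}\delta_{\lambda_{j}},\quad p_{j}=\langle\varphi_{j},e_{0}\rangle^{2}\ \mbox{ for }j\geq1.
\]
The range of $H$ is spanned by the vectors $\kappa_{x_{i}}$. Hence $p_{0}>0$ if and only if $\nu(\{0\})=0$. We define
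\begin{align*}
 R_{\lambda}(x,y)&:=\langle(H-\lambda)^{-1}\kappa_{x},\kappa_{y}\rangle=-\big[(\lambda-K\nu)^{-1}K\big](x,y),\\
 B_{\lambda}(x,y)&:=\big[(\lambda+L\nu)^{-1}L\big](x,y),\qquad G_{\lambda}:=R_{\lambda}-B_{\lambda}.
\end{align*}
The kernel $B_{\lambda}$ is holomorphic in $\lambda\in\Omega$ and real for $\lambda>0$. Further, let
\[
 U(\lambda,\cdot):=\lambda D_{K}(\lambda)(\lambda-K\nu)^{-1}a,\quad V(\lambda,\cdot):=\lambda D_{K}(\lambda)(\lambda-K\nu)^{-1}b.
\]
The reflection $x\mapsto-x$, applied also to $\nu$, interchanges $U$ and $V$. By the formula for the determinant of a rank-one perturbation,
\begin{equation}
 U(\lambda,x)=a(x)\det\!\left(\lambda\delta_{ij}-\Big(K(x_{i},x_{j})-\frac{a(x_{i})K(x,x_{j})}{a(x)}\Big)c_{j}\right)\!.
\label{eq:Udet}
\end{equation}
So $U$ and $V$ are polynomials in $\lambda$ of degree $n$. If $x$ is an atom of $\nu$ and $U'$ refers to the measure with this atom removed, then~\eqref{eq:Udet} gives
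\begin{equation}
 U(\lambda,x)=\lambda U'(\lambda,x).
\label{eq:atom}
\end{equation}

\begin{lem}\label{lem:alg}
One has
\begin{equation}
 (\lambda-K\nu)U(\lambda,\cdot)=\lambda D_{K}(\lambda)\,a,\quad(\lambda+L\nu)U(\lambda,\cdot)=\lambda D_{L}(\lambda)\,a,
\label{eq:Ueq}
\end{equation}
and
\begin{equation}
 G_{\lambda}(x,y)=-\frac{U(\lambda,x)V(\lambda,y)}{\lambda D_{K}(\lambda)D_{L}(\lambda)}.
\label{eq:G}
\end{equation}
The functions $U(\lambda_{j},\cdot)$ and $V(\lambda_{j},\cdot)$ are non-zero multiples of $x\mapsto\langle\varphi_{j},\kappa_{x}\rangle$.
\end{lem}

\begin{proof}
The operator $\lambda+L\nu$ is the sum of $\lambda-K\nu$ and $f\mapsto a\int bf\,\dd\nu$. Hence $D_{L}/D_{K}=1+\int b\,(\lambda-K\nu)^{-1}a\,\dd\nu$, and~\eqref{eq:Ueq} follows.

Apply $\lambda+L\nu$ to $G_{\lambda}$ in the first variable and $\lambda-K\nu$ in the second one. As $K$ and $R_{\lambda}$ are symmetric, the result is
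\[
 -(\lambda K+L\nu K)-(\lambda L-L\nu K)=-\lambda\,a(x)b(y).
\]
This proves~\eqref{eq:G}.

By~\eqref{eq:Ueq}, the function $f=U(\lambda_{j},\cdot)$ satisfies $K\nu f=\lambda_{j}f$, and $f\neq0$ since $D_{L}(\lambda_{j})\neq0$. Thus $f(x)=\langle\varphi,\kappa_{x}\rangle$ for $\varphi:=\lambda_{j}^{-1}\int f(y)\kappa_{y}\,\dd\nu(y)$, and $H\varphi=\lambda_{j}\varphi$. The claim about $V$ follows by reflection.
\end{proof}

We abbreviate $U(\lambda):=U(\lambda,0)$, $V(\lambda):=V(\lambda,0)$, and
\begin{equation}
 g(\lambda):=G_{\lambda}(0,0)=m(\lambda)-B_{\lambda}(0,0),\quad m(\lambda):=\int\frac{\dd\rho_{H}(\xi)}{\xi-\lambda}.
\label{eq:g}
\end{equation}
Note that $p_{j}>0$ if and only if $U(\lambda_{j})\neq0$. The intervals $(\lambda_{j+1},\lambda_{j})$, where $1\leq j\leq n$ and $\lambda_{n+1}:=0$, are called \emph{gaps}. Let $n_{-}$ and $n_{+}$ be the numbers of negative and positive atoms of $\nu$.

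\begin{lem}\label{lem:zeros}
\begin{enumerate}[{\upshape i)}]
\item If $x$ is not an atom and $l$ atoms lie to the left of $x$, then $\sgn U(0,x)=(-1)^{l}$.
\item If $\nu(\{0\})=0$, then $U$ has at least $n_{+}$ and $V$ at least $n_{-}$ negative zeros.
\item If $\nu(\{0\})=0$ and $p_{1},\dots,p_{n}>0$, then $UV$ has exactly one zero $\mu_{j}$ in the $j$th gap and no other zeros in $\Omega$. The zeros $\mu_{j}$ are simple and $g'(\mu_{j})>0$.
\item If $\nu(\{0\})>0$ and $p_{1},\dots,p_{n}>0$, then $\sgn U(\lambda_{n})=(-1)^{n_{-}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By~\eqref{eq:KL} and~\eqref{eq:Udet}, $U(0,x)$ is a positive multiple of the determinant with entries $\int_{e^{2x}}^{e^{2x_{i}}}(u+e^{2x_{j}})^{-\alpha-1}\dd u$. Change the sign of the first $l$ rows, subtract neighbouring rows, and use~\eqref{eq:P}.

(ii) For $\lambda<0$, put $f:=U(\lambda,\cdot)/D_{K}(\lambda)$. By~\eqref{eq:Ueq},
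\[
 f=a+\lambda^{-1}K\nu f=\frac{D_{L}(\lambda)}{D_{K}(\lambda)}\,a+|\lambda|^{-1}L\nu f.
\]
The first expression shows that $f/a$ has the limit $1$ at $+\infty$. Let $v$ be the vector of the values of $f/a$ at the points $x_{1},\dots,x_{n},0,+\infty$, arranged increasingly. By the second expression, $v$ is the image of the vector
\[
 \big(D_{L}(\lambda)/D_{K}(\lambda),\ c_{1}f(x_{1})/|\lambda|,\dots,c_{n}f(x_{n})/|\lambda|\big)
\]
under a matrix of the form~\eqref{eq:rows}. Thus (TP2) gives $S^{+}(v)\leq S^{-}(v)+1$. It follows that a zero entry of $v$ other than the first one lies between two non-zero entries of opposite signs.

We can now argue as in Sturm's theorem. Let $N(\lambda)$ be the number of sign changes in the part of $v$ that corresponds to the points of $[0,+\infty]$. Then $N$ is locally constant off the zeros of $U(\lambda)$, and it changes by at most one across each of them. As $\lambda\to-\infty$, we have $f\to a$, so $N(\lambda)=0$. For small $\lambda<0$, part (i) and~\eqref{eq:atom} give $\sgn f(x_{i})=(-1)^{n-i}$ and $\sgn f(0)=(-1)^{n_{+}}$, so $N(\lambda)=n_{+}$. This proves the claim for $U$, and the claim for $V$ follows by reflection.

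(iii) By~\eqref{eq:g}, $g$ tends to $+\infty$ to the left of each $\lambda_{j}$ and to $-\infty$ to the right of it. By~\eqref{eq:G} and (i), $g(\lambda)\to-\infty$ as $\lambda\downarrow0$. So $UV$ has a zero in each of the $n$ gaps. It has $n$ negative zeros by (ii), and its degree is $2n$. The assertions follow.

(iv) By~\eqref{eq:atom}, $UV=\lambda^{2}U'V'$, where the primes refer to $\nu$ without the atom at $0$. By (ii), $U'V'$ has at most $n-1$ positive zeros. As in (iii), it has one in each of the first $n-1$ gaps. So $U'$ does not vanish on $(0,\lambda_{n}]$, and (i) applies.
\end{proof}

In the situation of (iii), we call the $j$th gap \emph{left} if $U(\mu_{j})=0$ and \emph{right} if $V(\mu_{j})=0$. Thus it is left if and only if $U(\lambda_{j})U(\lambda_{j+1})<0$.

\begin{lem}\label{lem:bound}
Let $M,r>0$ and let $Z\subset\Omega$ be compact. There is a constant $C$ such that $|B_{\lambda}(x,y)|\leq C$ for all $\lambda\in Z$, all $x,y\in[-r,r]$, and all finitely supported $\nu$ with $[\nu]\leq M$. Moreover, $\lambda B_{\lambda}(x,y)\to L(x,y)$ as $\lambda\to+\infty$, uniformly in these $x,y,\nu$.
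\end{lem}

\begin{proof}
By~\eqref{eq:Lbound}, $[(L\nu)^{k}L](x,y)\leq C(CM)^{k}e^{(\alpha+1)(x-y)}$. The Neumann series therefore proves the last assertion, and it bounds $B_{\lambda_{0}}(x,y)$ for a fixed large $\lambda_{0}$.

Let $\nu^{\rm i}$ be the restriction of $\nu$ to $[-r,r]$ and $\nu^{\rm o}:=\nu-\nu^{\rm i}$. We mark the objects belonging to $\nu^{\rm o}$ by the superscript ${\rm o}$. Fix $x,y\in[-r,r]$ and $\varepsilon>0$. Let $A$ be the matrix of values of $L$ whose rows are indexed by the atoms of $\nu^{\rm o}$ together with $x$, and whose columns are indexed by these atoms together with $y$. Multiply its columns by the masses of the atoms, giving $y$ the mass $\varepsilon$. The points $x$ and $y$ occupy the same position among the atoms. Hence $A$ is totally positive, and taking a Schur complement gives
\[
 \det(\lambda+A)=\lambda D_{L}^{\rm o}(\lambda)\big(1+\varepsilon B_{\lambda}^{\rm o}(x,y)\big).
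\]
By (TP1), the left-hand side has no zeros in $\Omega$. As $\varepsilon$ is arbitrary, the function $\lambda\mapsto B_{\lambda}^{\rm o}(x,y)$ omits all negative values in $\Omega$. It is bounded at $\lambda_{0}$, so by Schottky's theorem it is bounded on compact subsets of $\Omega$, uniformly in $x,y,\nu$.

Next, $B_{\lambda}=B_{\lambda}^{\rm o}-B_{\lambda}^{\rm o}\nu^{\rm i}B_{\lambda}$. This is a Fredholm equation on $[-r,r]$ with the determinant
\[
 d(\lambda):=\det(1+B_{\lambda}^{\rm o}\nu^{\rm i})=\frac{\det(1+\lambda^{-1}L\nu)}{\det(1+\lambda^{-1}L\nu^{\rm o})}.
\]
The mass of $\nu^{\rm i}$ is at most $(2r+1)M$. Fredholm's series and Hadamard's inequality thus bound both $d(\lambda)$ and $d(\lambda)B_{\lambda}(x,y)$ on compact subsets of $\Omega$, uniformly in $x,y,\nu$. The function $d$ has no zeros in $\Omega$, and $d(1)\geq1$ because the principal minors of $L$ are positive. By the theorems of Montel and Hurwitz, $1/d$ is uniformly bounded on compact sets as well.
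\end{proof}

Lemmas~\ref{lem:model}, \ref{lem:alg}, \ref{lem:bound} and Montel's theorem yield the following statement. Here $R_{\lambda}(x,y):=\langle(H_{\nu}-\lambda)^{-1}\kappa_{x},\kappa_{y}\rangle$ as before.

\begin{prop}\label{prop:split}
Let $\nu_{k}$ be finitely supported, $\sup_{k}[\nu_{k}]<\infty$, and $\nu_{k}\to\nu$ vaguely. Along a subsequence, the functions $B_{\lambda}(x,y)$ associated with $\nu_{k}$ converge locally uniformly in $\lambda\in\Omega$ for all $x,y\in\Q$. Their limits $B_{\lambda}(x,y)$ are holomorphic in $\Omega$, real for $\lambda>0$, and satisfy $\lambda B_{\lambda}(x,y)\to L(x,y)$ as $\lambda\to+\infty$. For $\lambda\notin\R$, the kernel $G_{\lambda}:=R_{\lambda}-B_{\lambda}$ on $\Q\times\Q$ has rank at most one.
\end{prop}

Every $\nu$ with $[\nu]<\infty$ is the limit of such a sequence, so the proposition applies to every operator from $\Ha$.

\subsection{Three standard tools}\label{sub:tools}

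\emph{Multiplicity.} Let $H$ be a self-adjoint operator and $\{v_{i}\}$ a total sequence of unit vectors. Let $M_{ij}$ be the spectral measure of the pair $v_{i},v_{j}$, let $R_{ij}$ be its Cauchy transform, and put $\tau:=\sum_{i}2^{-i}M_{ii}$. The multiplicity function of $H$ equals the rank of the non-negative matrix $W:=(\dd M_{ij}/\dd\tau)$, $\tau$-a.e. In our applications all $M_{ij}$ are real. For Lebesgue a.e. $\lambda$, the limits $R_{ij}(\lambda+\ii0)$ are finite, and the rank of $\Im R(\lambda+\ii0)$ is the multiplicity of the absolutely continuous part. For a.e. $\lambda$ with respect to the singular part of $\tau$, the Poisson integral $P_{\varepsilon}$ of $\tau$ at $\lambda+\ii\varepsilon$ tends to infinity, and $\Im R_{ij}(\lambda+\ii\varepsilon)/P_{\varepsilon}\to\pi W_{ij}(\lambda)$ as $\varepsilon\downarrow0$. See, e.g.,~\cite{jaksic} for these boundary value theorems.

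\smallskip
\emph{Growth near the real axis.} Let $f$ be holomorphic near the closed disc with the real diameter $[\xi_{1},\xi_{2}]$, and let $|f(\lambda)|\leq C|\Im\lambda|^{-2}$ on its boundary. On the boundary we have $|(\lambda-\xi_{1})(\lambda-\xi_{2})|=(\xi_{2}-\xi_{1})|\Im\lambda|$. Hence, by the maximum principle,
\begin{equation}
 |f(\lambda)|\,|(\lambda-\xi_{1})(\lambda-\xi_{2})|^{2}\leq C(\xi_{2}-\xi_{1})^{2}\quad\mbox{in the disc}.
\label{eq:growth}
\end{equation}

\smallskip
\emph{Degree.} Let $X$ be a relatively open subset of a closed half-space of $\R^{d}$, and let $Y$ be homeomorphic to such a half-space. Let $\Phi:X\to Y$ be continuous and proper, with $\Phi^{-1}(\partial Y)=\partial X$. Then the restrictions of $\Phi$ to the interior and to the boundary have the same degree modulo $2$. Indeed, in locally finite homology with coefficients in $\Z/2\Z$, the boundary homomorphism commutes with $\Phi_{*}$ and sends fundamental classes to fundamental classes. A proper map of non-zero degree is surjective.

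\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}: necessity}\label{sub:nec}

Let $H\in\Ha$. Conditions (i) and (ii) are contained in Lemma~\ref{lem:kernel}. For (iii), we use Proposition~\ref{prop:split} and the total set $\{\kappa_{x}\mid x\in\Q\}$.

For Lebesgue a.e. $\lambda>0$, the kernel $G:=G_{\lambda+\ii0}$ exists and has rank at most one. As $B_{\lambda}$ is real, $\Im R_{\lambda+\ii0}=(G-\overline{G})/(2\ii)$ has rank at most two. This bounds the multiplicity of the absolutely continuous part.

Suppose that the singular spectrum of $H^{\perp}$ is not simple. Then there are a point $\lambda>0$ and a $2\times2$ principal block $\hat{R}_{\varepsilon}$ of $R_{\lambda+\ii\varepsilon}$ such that the smallest eigenvalue of $\Im\hat{R}_{\varepsilon}$ tends to infinity as $\varepsilon\downarrow0$. Since $\|\hat{R}_{\varepsilon}v\|\geq\langle\Im\hat{R}_{\varepsilon}v,v\rangle$ for unit vectors $v$, the smallest singular value of $\hat{R}_{\varepsilon}$ tends to infinity, too. But $\hat{R}_{\varepsilon}$ differs from a singular matrix by a block of $B_{\lambda+\ii\varepsilon}$, which stays bounded. This is a contradiction.

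\subsection{Proof of Theorem~\ref{thm:inverse}}

We first show that, in finite rank, the spectral measure and the types of all gaps can be prescribed. A suitable pattern of types will then produce multiplicity two exactly on $E$.

\subsubsection{The case of finite rank}

\begin{prop}\label{prop:finite}
Let $\lambda_{1}>\dots>\lambda_{n}>0$, let $p_{0},\dots,p_{n}>0$ have sum $1$, and let $\mathcal{L}\subset\{1,\dots,n\}$. There is a measure $\nu$ with $n$ atoms, none of them at $0$, such that $\rho_{H_{\nu}}=p_{0}\delta_{0}+\sum_{j}p_{j}\delta_{\lambda_{j}}$ and the $j$th gap is left if and only if $j\in\mathcal{L}$.
\end{prop}

\begin{proof}
Put $l_{j}:=\#\{i\in\mathcal{L}\mid i<j\}$. Call a measure $\nu$ with $k\leq n$ atoms \emph{admissible} if
\begin{equation}
 \sgn U(\lambda_{j})=(-1)^{l_{j}},\quad j=1,\dots,k,
\label{eq:adm}
\end{equation}
where $\lambda_{j}$ now denote the non-zero eigenvalues of $H_{\nu}$. Define the following sets.
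\begin{itemize}
\item $X_{2k}$ consists of the admissible measures with $k$ atoms, none at $0$, of which $l_{k+1}$ are negative.
\item $X_{2k-1}$ consists of the admissible measures with $k$ atoms, one at $0$, of which $l_{k}$ are negative.
\item $Y_{2k}$ and $Y_{2k-1}$ consist of the probability measures on $[0,\infty)$ supported on exactly $k$ positive points, together with the point $0$ in the case of $Y_{2k}$.
\end{itemize}
The map $\Phi:\nu\mapsto\rho_{H_{\nu}}$ sends $X_{d}$ to $Y_{d}$. By~\eqref{eq:adm} and Lemma~\ref{lem:zeros}(i), the left gaps of any $\nu\in X_{2n}$ are those indexed by $\mathcal{L}$. So it suffices to show that $\Phi:X_{2n}\to Y_{2n}$ is surjective.

With positions and masses as coordinates, $Y_{d}\cup Y_{d-1}$ is homeomorphic to a closed half-space of $\R^{d}$ with boundary $Y_{d-1}$. The boundary is given by $p_{0}=0$ if $d=2k$, and by $\lambda_{k}=0$ if $d=2k-1$.

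Likewise, $X_{d}\cup X_{d-1}$ is a relatively open subset of a closed half-space, and its boundary is $X_{d-1}$. If $d=2k$, it is described by the open conditions~\eqref{eq:adm} and
\begin{equation}
 x_{i}<0\ \mbox{ for }i\leq l_{k},\qquad x_{i}>0\ \mbox{ for }i\geq l_{k}+2,
\label{eq:pos}
\end{equation}
together with $x_{l_{k}+1}\leq0$ for $k\in\mathcal{L}$ and $x_{l_{k}+1}\geq0$ for $k\notin\mathcal{L}$. If $d=2k-1$, the boundary coordinate is the mass at $0$. Here we must check that adding a small mass at $0$ to a measure from $X_{2k-2}$ creates an admissible measure. The new eigenvalue $\lambda_{k}$ is close to $0$. Hence $\sgn U(\lambda_{k})=(-1)^{l_{k}}$ by~\eqref{eq:atom} and Lemma~\ref{lem:zeros}(i), while the other signs persist by continuity.

The map $\Phi:X_{d}\cup X_{d-1}\to Y_{d}\cup Y_{d-1}$ is continuous. We show that it is proper. Suppose that $\Phi(\nu_{i})\to\rho$ in $Y_{d}\cup Y_{d-1}$, where $d\in\{2k-1,2k\}$. The norms of $H_{\nu_{i}}$ are bounded. By Lemma~\ref{lem:model}, a subsequence of $\nu_{i}$ converges vaguely to a measure $\nu$ with at most $k$ atoms, and $\Phi(\nu)=\rho$.

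Assume first that $\rho$ has $k$ positive atoms. Then $\nu$ has exactly $k$ atoms, so the positions and masses converge. The conditions~\eqref{eq:adm} hold for $\nu$, since $p_{j}>0$ implies $U(\lambda_{j})\neq0$. For $d=2k-1$, this gives $\nu\in X_{d}$. For $d=2k$, it remains to verify~\eqref{eq:pos}. If it failed, $\nu$ would have an atom at $0$ and $l_{k}\pm1$ negative atoms. By Lemma~\ref{lem:zeros}(iv), this contradicts~\eqref{eq:adm} for $j=k$.

The only other case is $d=2k-1$ and $\rho\in Y_{2k-2}$. Then $\rho(\{0\})>0$, so $\nu(\{0\})=0$ and $\nu_{i}(\{0\})\to0$. Since $H_{\nu}$ has rank at least $k-1$, the remaining $k-1$ atoms of $\nu_{i}$ converge to distinct non-zero atoms of $\nu$. As before, $\nu$ is admissible, so $\nu\in X_{2k-2}$. This proves properness.

By Subsection~\ref{sub:tools}, the maps $X_{d}\to Y_{d}$ and $X_{d-1}\to Y_{d-1}$ have the same degree modulo $2$. Both $X_{0}=\{0\}$ and $Y_{0}=\{\delta_{0}\}$ are single points. Hence all these degrees equal $1$, and $X_{2n}\to Y_{2n}$ is surjective.
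\end{proof}

\subsubsection{The approximating sequence}

Let $\rho,E,c_{0}$ be as in the theorem, and fix $\Lambda$ with $E\cup\supp\rho\subset[0,\Lambda)$. Choose finitely supported measures $\rho_{k}'$ on $[0,\Lambda]$, each with an atom at $0$, that converge weakly to $\rho-c_{0}1_{E}\,\dd\lambda$. Next, choose finite unions $E_{k}\subset(0,\Lambda)$ of closed intervals such that $|E_{k}\triangle E|\to0$ and $E_{k}$ has a positive distance $d_{k}$ from $\supp\rho_{k}'$. Finally, choose $\varepsilon_{k}\to0$ such that $0<\varepsilon_{k}\leq d_{k}^{2}$ and the product of $\varepsilon_{k}$ and the number of components of $E_{k}$ tends to zero. If $|E|=0$, we take $E_{k}=\emptyset$.

Let $\rho_{k}$ be the probability measure proportional to
\[
 \rho_{k}'+c_{0}\varepsilon_{k}\sum_{\xi\in E_{k}\cap\,\varepsilon_{k}\Z}\delta_{\xi}.
\]
Then $\rho_{k}\to\rho$ weakly. The atoms of $\rho_{k}$ in $E_{k}$ have the mass $c_{k}\varepsilon_{k}$, where $c_{k}\to c_{0}$. The intervals $(i\varepsilon_{k},(i+1)\varepsilon_{k})$ contained in $E_{k}$ are gaps of $\rho_{k}$, and we call them \emph{regular}. By Proposition~\ref{prop:finite}, there is a finitely supported $\nu_{k}$ such that $H_{k}:=H_{\nu_{k}}$ has the spectral measure $\rho_{k}$, the regular gaps with even $i$ are left, and all other gaps are right.

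We have $\|H_{k}\|\leq\Lambda$. After passing to a subsequence, $\nu_{k}\to\nu$ vaguely, $H_{k}\to H:=H_{\nu}$ strongly, and the conclusion of Proposition~\ref{prop:split} holds. In particular, $\rho_{H}=\rho$. It remains to determine the multiplicity function of $H$.

\subsubsection{The left and right measures}

Let $g_{k}$ and $m_{k}$ be the functions~\eqref{eq:g} for $\nu_{k}$, and put
\[
 \sigma_{k}^{-}:=\sum_{\text{left gaps}}\frac{\delta_{\mu_{j}}}{g_{k}'(\mu_{j})},\qquad\sigma_{k}^{+}:=\sum_{\text{right gaps}}\frac{\delta_{\mu_{j}}}{g_{k}'(\mu_{j})}.
\]
Below, constants may depend on a given compact set but not on $k$.

\begin{lem}\label{lem:sigma}
On each compact subset of $\Omega$, one has $|g_{k}(\lambda)|\geq c|\Im\lambda|$. Along a subsequence, the measures $\sigma_{k}^{\pm}$ converge vaguely on $(0,\infty)$ to locally finite measures $\sigma^{\pm}$, and
\[
 \sigma^{-}\ll1_{E}\,\dd\lambda,\qquad1_{E}\,\dd\lambda\ll\sigma^{-},\qquad1_{E}\,\dd\lambda\ll\sigma^{+}.
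\]
\end{lem}

\begin{proof}
Since the $\mu_{j}$ and $\lambda_{j}$ interlace, the function
\[
 \tilde{m}_{k}(\lambda):=-\frac{1}{\lambda}\prod_{j}\frac{\lambda-\mu_{j}}{\lambda-\lambda_{j}}
\]
is the Cauchy transform of a probability measure on $[0,\Lambda]$. Thus $|\tilde{m}_{k}(\lambda)|\geq|\Im\lambda|/(|\lambda|+\Lambda)^{2}$. Moreover, $\sum_{j}1/\tilde{m}_{k}'(\mu_{j})$ is the variance of that measure, so it is at most $\Lambda^{2}$.

By~\eqref{eq:G} and Lemma~\ref{lem:zeros}(iii), $A_{k}:=g_{k}/\tilde{m}_{k}$ is holomorphic and free of zeros in $\Omega$. By Lemma~\ref{lem:bound}, $|A_{k}(\lambda)|\leq C|\Im\lambda|^{-2}$ on compact sets, and $A_{k}(\lambda_{0})\geq1/2$ for a fixed large $\lambda_{0}$. By~\eqref{eq:growth}, the functions $A_{k}$ are locally uniformly bounded in $\Omega$. By Hurwitz's theorem, so are $1/A_{k}$. This proves the lower bound for $g_{k}$. As $g_{k}'(\mu_{j})=A_{k}(\mu_{j})\tilde{m}_{k}'(\mu_{j})$, it also bounds $\sigma_{k}^{\pm}$ on compact sets, so the limits $\sigma^{\pm}$ exist along a subsequence.

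Fix a compact interval $\Delta\subset(0,\infty)$, take $k$ large, and write $\varepsilon=\varepsilon_{k}$. On a regular gap $I=(\xi,\xi+\varepsilon)\subset\Delta$, we have
\[
 g_{k}(\lambda)=\frac{c_{k}\varepsilon}{\xi-\lambda}+\frac{c_{k}\varepsilon}{\xi+\varepsilon-\lambda}+\psi(\lambda),\quad-C\leq\psi'(\lambda)\leq\frac{C}{\varepsilon}.
\]
Indeed, the other atoms in $E_{k}$ contribute to $\psi'$ a non-negative amount of at most $2c_{k}\varepsilon\sum_{i\geq1}(i\varepsilon)^{-2}$. The remaining atoms contribute a non-negative amount of at most $d_{k}^{-2}\leq1/\varepsilon$, and the derivative of $B_{\lambda}(0,0)$ is bounded.

Let $\mu$ be the zero of $g_{k}$ in $I$, and let $r\leq\varepsilon/2$ be its distance from the endpoints. Then
\[
 c_{k}\varepsilon r^{-2}-C\leq g_{k}'(\mu)\leq2c_{k}\varepsilon r^{-2}+C/\varepsilon.
\]
The equation $g_{k}(\mu)=0$ gives $c_{k}\varepsilon/r\leq|\psi(\mu)|+2c_{k}$. Consequently,
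\begin{equation}
 \frac{c\,\varepsilon}{1+\psi(\mu)^{2}}\leq\frac{1}{g_{k}'(\mu)}\leq C\varepsilon.
\label{eq:weights}
\end{equation}

Let $O$ be a finite union of open intervals in $\Delta$. The total length of the left regular gaps contained in $O$ tends to $|O\cap E|/2$, and the same is true of the right regular gaps. All left gaps are regular. So the upper bound in~\eqref{eq:weights} yields $\sigma^{-}(O)\leq C|O\cap E|$, which proves $\sigma^{-}\ll1_{E}\,\dd\lambda$.

Let $\Theta$ be large. If $|\psi(\mu)|>\Theta$, then $|m_{k}|>\Theta-C$ on the middle third of $I$. By Boole's identity, the set $\{\lambda\in\R\mid|m_{k}(\lambda)|>s\}$ has Lebesgue measure $2/s$ for every $s>0$. Hence the regular gaps in $\Delta$ with $|\psi(\mu)|>\Theta$ have total length at most $6/(\Theta-C)$. The lower bound in~\eqref{eq:weights} now gives
\[
 \sigma^{\pm}(\overline{O})\geq\frac{c}{1+\Theta^{2}}\left(\frac{|O\cap E|}{2}-\frac{6}{\Theta-C}\right)\!.
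\]
Let $Z\subset E$ be a compact set in the interior of $\Delta$ with $|Z|>0$. Fix $\Theta$ with $6/(\Theta-C)<|Z|/4$, and let $O$ shrink to $Z$. We obtain $\sigma^{\pm}(Z)>0$. This proves $1_{E}\,\dd\lambda\ll\sigma^{\pm}$.
\end{proof}

\subsubsection{The multiplicity of $H$}

Fix $x\in\Q\setminus\{0\}$. For the measure $\nu_{k}$, put
\[
 \theta_{k}(\lambda):=\frac{G_{\lambda}(x,0)}{g_{k}(\lambda)}=\frac{U(\lambda,x)}{U(\lambda)},\qquad\eta_{k}(\lambda):=\frac{G_{\lambda}(0,x)}{g_{k}(\lambda)}=\frac{V(\lambda,x)}{V(\lambda)},
\]
and $\gamma_{k}(\lambda):=B_{\lambda}(0,x)-B_{\lambda}(x,0)$. As $R_{\lambda}$ is symmetric, $\theta_{k}-\eta_{k}=\gamma_{k}/g_{k}$. In $\Omega$, the poles of $\theta_{k}$ can only be the zeros $\mu_{j}$ in the left gaps, and those of $\eta_{k}$ the zeros in the right gaps. Therefore the residues are $\gamma_{k}(\mu_{j})/g_{k}'(\mu_{j})$ and $-\gamma_{k}(\mu_{j})/g_{k}'(\mu_{j})$, respectively.

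Fix a compact interval $\Delta\subset(0,\infty)$ and a larger compact interval $\Delta'\subset(0,\infty)$ containing $\Delta$ in its interior. Let $\chi\geq0$ be continuous, compactly supported in $(0,\infty)$, and equal to $1$ on $\Delta'$. Put $s_{k}^{\pm}(\lambda):=\int\chi(\mu)(\mu-\lambda)^{-1}\dd\sigma_{k}^{\pm}(\mu)$. Then
\begin{equation}
 \theta_{k}=v_{k}-\gamma_{k}s_{k}^{-},\qquad\eta_{k}=\tilde{v}_{k}+\gamma_{k}s_{k}^{+},
\label{eq:theta}
\end{equation}
where $v_{k}$ and $\tilde{v}_{k}$ are holomorphic in the open disc with the diameter $\Delta'$ and real on the real axis. By Lemmas~\ref{lem:bound} and~\ref{lem:sigma}, they are bounded there by $C|\Im\lambda|^{-2}$. So they are locally uniformly bounded, by~\eqref{eq:growth}. All the other terms in~\eqref{eq:theta} converge off the real axis. By Vitali's theorem, $v_{k}$ and $\tilde{v}_{k}$ converge locally uniformly in the disc. We denote all limits by omitting the index $k$. Note that $\lambda\gamma(\lambda)\to L(0,x)-L(x,0)\neq0$ as $\lambda\to+\infty$, so the zeros of $\gamma$ are isolated.

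\smallskip
\emph{Step 1: the multiplicity is two a.e. on $E$.} Consider the block of $R_{\lambda+\ii0}$ with the indices $0$ and $x$, for a.e. $\lambda\in\Delta$. Since $G$ has rank one and $B_{\lambda}$ is real, the imaginary part of this block is that of the matrix with the rows $(g,\ g\eta)$ and $(g\theta,\ g\theta\eta)$. Its determinant equals
\[
 \Im g\,\Im(g\theta\eta)-\Im(g\theta)\Im(g\eta)=-|g|^{2}\Im\theta\,\Im\eta=\pi^{2}|g|^{2}\gamma^{2}\,\frac{\dd\sigma^{-}}{\dd\lambda}\frac{\dd\sigma^{+}}{\dd\lambda}.
\]
The first equality holds for arbitrary complex numbers, and the second one follows from~\eqref{eq:theta}. Almost everywhere on $E$ we have $\Im g\geq\pi c_{0}$, and both densities are positive by Lemma~\ref{lem:sigma}. So the determinant is positive a.e. on $E\cap\Delta$. In view of Subsection~\ref{sub:nec}, the absolutely continuous spectrum of $H$ has multiplicity exactly two a.e. on $E$.

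\smallskip
\emph{Step 2: the part of $H^{\perp}$ not generated by $e_{0}$ is absolutely continuous and concentrated on $E$.} Let $f$ be a smooth real function supported in $\Delta$, and put $u_{k}:=f\gamma_{k}$. By Lemma~\ref{lem:alg}, $\langle\varphi_{j},\kappa_{x}\rangle=\theta_{k}(\lambda_{j})\langle\varphi_{j},e_{0}\rangle$. Hence $f(H_{k})\kappa_{x}=(f\theta_{k})(H_{k})e_{0}$. By~\eqref{eq:theta}, on $\supp\rho_{k}$ we have
\[
 (f\theta_{k})(\lambda)=F_{k}(\lambda)+\int\frac{u_{k}(\mu)}{\lambda-\mu}\,\dd\sigma_{k}^{-}(\mu),
\]
where
\[
 F_{k}(\lambda):=f(\lambda)v_{k}(\lambda)+\int\frac{u_{k}(\lambda)-u_{k}(\mu)}{\lambda-\mu}\,\chi(\mu)\,\dd\sigma_{k}^{-}(\mu).
\]
The functions $u_{k}$ converge together with all their derivatives. Thus $F_{k}$ converges uniformly on $[0,\Lambda]$ to a continuous function $F$. Furthermore,
\[
 \|f(H_{k})\kappa_{x}-F_{k}(H_{k})e_{0}\|^{2}=\iint u_{k}(\mu)u_{k}(\mu')\,\frac{m_{k}(\mu)-m_{k}(\mu')}{\mu-\mu'}\,\dd\sigma_{k}^{-}(\mu)\,\dd\sigma_{k}^{-}(\mu'),
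\]
where the quotient means $m_{k}'(\mu)$ on the diagonal. Insert $m_{k}=g_{k}+B_{\lambda}(0,0)$. Since $g_{k}$ vanishes on $\supp\sigma_{k}^{-}$, the first summand contributes only on the diagonal, where it gives $\int u_{k}^{2}\,\dd\sigma_{k}^{-}$. The second summand has bounded difference quotients on $\Delta$, so it contributes at most $C\int u_{k}^{2}\,\dd\sigma_{k}^{-}$. Letting $k\to\infty$, we get
\[
 \|f(H)\kappa_{x}-F(H)e_{0}\|^{2}\leq C\int f^{2}\,\dd\sigma^{-},
\]
with $C$ independent of $f$.

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the cyclic subspace of $e_{0}$. It commutes with $H$ and annihilates $F(H)e_{0}$. Thus $\|f(H)\Pi\kappa_{x}\|^{2}\leq C\int f^{2}\,\dd\sigma^{-}$. Since $\Delta$ is arbitrary, the spectral measure of $\Pi\kappa_{x}$ on $(0,\infty)$ is absolutely continuous with respect to $\sigma^{-}$, and hence with respect to $1_{E}\,\dd\lambda$. The vectors $\Pi\kappa_{x}$, $x\in\Q\setminus\{0\}$, are total in the range of $\Pi$, so the claim follows.

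\smallskip
The part of $H^{\perp}$ generated by $e_{0}$ is the multiplication by $\lambda$ on $L^{2}((0,\infty),\dd\rho)$. Its absolutely continuous spectrum has multiplicity one a.e. on $E$. By Steps 1 and 2, the complementary part is unitarily equivalent to the multiplication by $\lambda$ on $L^{2}(E,\dd\lambda)$. Theorem~\ref{thm:inverse} is proved.

\subsection{Proof of Theorem~\ref{thm:main}: sufficiency}

Let $T$ satisfy (i)--(iii). By (iii), $T^{\perp}$ is unitarily equivalent to the multiplication by $\lambda$ on $L^{2}((0,\infty),\dd\rho')\oplus L^{2}(E,\dd\lambda)$. Here $\rho'$ is a finite measure concentrated on $(0,\|T\|]$, $E\subset(0,\|T\|]$, and $1_{E}\,\dd\lambda\ll\rho'$. Replacing $\rho'$ by the equivalent measure $\rho'+1_{E}\,\dd\lambda$, we may assume $\rho'\geq1_{E}\,\dd\lambda$.

If $\Ker T$ is infinite-dimensional, apply Theorem~\ref{thm:inverse} to the probability measure proportional to $\rho'+\delta_{0}$. The resulting operator $H$ has a non-trivial kernel, which is infinite-dimensional by Lemma~\ref{lem:kernel}.

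If $\Ker T=\{0\}$, then (i) shows that the sets $I_{i}:=(0,4^{-i})$ have positive $\rho'$-measure. Apply Theorem~\ref{thm:inverse} to the probability measure $\rho$ proportional to
\[
 \rho'+\sum_{i=1}^{\infty}\frac{2^{-i}}{\rho'(I_{i})}\,1_{I_{i}}\rho'.
\]
It is equivalent to $\rho'$ and satisfies $\rho(\{0\})=0$ and $\int\lambda^{-1}\dd\rho=\infty$. So $\Ker H=\{0\}$ by Lemma~\ref{lem:kernel}.

In both cases, $H$ is unitarily equivalent to $T$. This completes the proof.

\section{Consequences for the commutator method and for integral operators}\label{sec:conseq}

The second matrix diagonalized in~\cite{ss} belongs to $\Ha$ after a conjugation by a diagonal matrix of signs, the parameter used there being $\alpha/2$. Its moment measure is $\dd\omega=(1-t^{2})^{\alpha-1}\dd t$, which means that $\nu$ is the Lebesgue measure. So its non-zero part is unitarily equivalent to the convolution with $\cosh^{-\alpha}$, and it plays the role of the free operator in the class $\Ha$. In~\cite{ss} it is represented as a function of the Meixner--Pollaczek Jacobi operator, namely
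\[
 h(J),\quad h(x)=\frac{2^{\alpha-1}}{\Gamma(\alpha)}\left|\Gamma\Big(\frac{\alpha}{2}+\ii x\Big)\right|^{2}.
\]
This function is two-to-one, and Theorem~\ref{thm:main} shows that no higher multiplicity can occur in $\Ha$, whether or not a commuting Jacobi matrix exists. For instance, if $H=h(J)\in\Ha$ for a self-adjoint Jacobi operator $J$, then $h$ never takes the same non-zero value at two distinct eigenvalues of $J$. In the other direction, Theorem~\ref{thm:inverse} shows that $\Ha$ contains operators with singular continuous spectrum, with dense point spectrum, and with eigenvalues embedded in a continuous spectrum of multiplicity two.

Finally, the classification carries over to integral operators with power weights, of the kind studied in~\cite{fp}.

\begin{cor}
Let $\alpha>0$. A bounded non-negative operator on a separable Hilbert space is unitarily equivalent to a bounded integral operator on $L^{2}(0,\infty)$ with a kernel
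\[
 (st)^{(\alpha-1)/2}\int_{(0,\infty)}e^{-q(s+t)}\,\dd\sigma(q),\quad\sigma\geq0,
\]
if and only if it satisfies conditions {\upshape(i)--(iii)} of Theorem~\ref{thm:main}.
\end{cor}

\begin{proof}
For $q=e^{2x}$, put $\tilde{\kappa}_{x}(t):=\Gamma(\alpha)^{-1/2}(2q)^{\alpha/2}t^{(\alpha-1)/2}e^{-qt}$. These functions are total in $L^{2}(0,\infty)$, and $\langle\tilde{\kappa}_{x},\tilde{\kappa}_{y}\rangle=K(x,y)$. Hence $\kappa_{x}\mapsto\tilde{\kappa}_{x}$ extends to a unitary mapping. It transforms $H_{\nu}$ into the above integral operator with $\dd\sigma=\Gamma(\alpha)^{-1}(2q)^{\alpha}\dd\nu$. Testing on $\tilde{\kappa}_{y}$ shows that this operator is bounded only if $[\nu]<\infty$. It remains to apply Lemma~\ref{lem:model} and Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{fp} E.~Fedele, A.~Pushnitski, \emph{Weighted integral Hankel operators with continuous spectrum}, Concr. Oper. \textbf{4} (2017), 121--129.

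\bibitem{friedland} S.~Friedland, \emph{Inverse eigenvalue problems}, Linear Algebra Appl. \textbf{17} (1977), 15--51.

\bibitem{gk} F.~R.~Gantmacher, M.~G.~Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, Providence, 2002.

\bibitem{gg} P.~G\'erard, S.~Grellier, \emph{Inverse spectral problems for compact Hankel operators}, J. Inst. Math. Jussieu \textbf{13} (2014), 273--301.

\bibitem{gp} P.~G\'erard, A.~Pushnitski, \emph{An inverse problem for self-adjoint positive Hankel operators}, Int. Math. Res. Not. IMRN (2015); arXiv:1401.2042.

\bibitem{gs} F.~Gesztesy, B.~Simon, \emph{On the determination of a potential from three spectra}, Amer. Math. Soc. Transl. Ser.~2 \textbf{189} (1999), 85--92.

\bibitem{jaksic} V.~Jak\v{s}i\'c, \emph{Topics in spectral theory}, in: Open Quantum Systems I, Lecture Notes in Math. 1880, Springer, Berlin, 2006.

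\bibitem{jpr} S.~Janson, J.~Peetre, R.~Rochberg, \emph{Hankel forms and the Fock space}, Rev. Mat. Iberoamericana \textbf{3} (1987), 61--138.

\bibitem{ks} T.~Kalvoda, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{A family of explicitly diagonalizable weighted Hankel matrices generalizing the Hilbert matrix}, Linear Multilinear Algebra \textbf{64} (2016), 870--884.

\bibitem{landau} H.~J.~Landau, \emph{The inverse eigenvalue problem for real symmetric Toeplitz matrices}, J. Amer. Math. Soc. \textbf{7} (1994), 749--767.

\bibitem{magnus} W.~Magnus, \emph{On the spectrum of Hilbert's matrix}, Amer. J. Math. \textbf{72} (1950), 699--704.

\bibitem{mpt} A.~V.~Megretski, V.~V.~Peller, S.~R.~Treil, \emph{The inverse spectral problem for self-adjoint Hankel operators}, Acta Math. \textbf{174} (1995), 241--309.

\bibitem{peller} V.~V.~Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

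\bibitem{pinkus} A.~Pinkus, \emph{Totally Positive Matrices}, Cambridge University Press, Cambridge, 2010.

\bibitem{pushnitski} A.~Pushnitski, \emph{Eigenfunctions of positive integral Hankel operators}, arXiv:2606.08264.

\bibitem{pt} A.~Pushnitski, S.~Treil, \emph{Inverse spectral problems for positive Hankel operators}, arXiv:2503.22189.

\bibitem{rosenblum} M.~Rosenblum, \emph{On the Hilbert matrix, II}, Proc. Amer. Math. Soc. \textbf{9} (1958), 581--585.

\bibitem{simon} B.~Simon, \emph{On a theorem of Kac and Gilbert}, J. Funct. Anal. \textbf{223} (2005), 109--115.

\bibitem{ss} F.~\v{S}tampach, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Spectral representation of some weighted Hankel matrices and orthogonal polynomials from the Askey scheme}, arXiv:1811.05820.

\bibitem{widom} H.~Widom, \emph{Hankel matrices}, Trans. Amer. Math. Soc. \textbf{121} (1966), 1--35.

\end{thebibliography}

\end{document}
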